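\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,bm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Sb}{{\bm{S}}}
\newcommand{\St}{{\tilde{\bm{S}}}}
\newcommand{\Ab}{{\bm{A}}}
\newcommand{\pt}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Half-Wave Maps and the Triangle Inequality]{The Lax Pair for the Half-Wave Maps Equation \\ via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

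\begin{abstract}
G\'erard and Lenzmann discovered a Lax pair $(L,B)$ for the half-wave maps equation
$$
\pt_t \vec{S} = \vec{S} \wedge |\nabla| \vec{S}
$$
with target $\Ss^2$, posed on $\R$ or on $\T$. We reduce their theorem to the case of equality in the triangle inequality: the Fourier kernel of $B$ contains the factor $|\xi|+|\eta|-|\xi-\eta|$, so $B$ does not couple frequencies of different sign. The resulting proof takes a few lines, treats $\R$ and $\T$ together, and uses neither Cotlar's identity nor product formulas for Toeplitz operators. It also covers the target $\HH^2$. Moreover, the same kernel lets us define $B$ for every bounded spin field and prove the Lax equation, in the sense of forms, for all weak solutions of finite energy.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Exactly solvable spin chains often pass their integrability on to their classical continuum limits. Nearest-neighbor interactions lead to the Heisenberg ferromagnet, whose Lax pair goes back to Takhtajan \cite{Ta}. The inverse-square interactions of Haldane and Shastry lead instead to a nonlocal model, the {\bf half-wave maps equation} of \cite{LS,ZS}. Its Lax pair was found by G\'erard and Lenzmann \cite{GL1}, and it underlies the recent results on global well-posedness and soliton resolution in \cite{GL2,GL3,TT}.

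The purpose of this note is to give a simpler proof of the main theorem of \cite{GL1}. The earlier arguments expand several commutators by means of a product formula, either for the Hilbert transform or for Toeplitz operators, and then observe that the resulting terms cancel. We replace these calculations by the fact that $|\xi-\eta|=|\xi|+|\eta|$ when $0$ lies between $\xi$ and $\eta$. The overall plan, namely to show that the second operator of the pair commutes with the Hilbert transform, is taken from \cite[Lemma 3.1]{GL2}. A detailed comparison follows in Section \ref{sec:link}.

We first fix the setting. Let $X=\R$ (real line case) or $X=\T=\R/2\pi\Z$ (periodic case), and put $\widehat{f}(\xi) = \frac{1}{2\pi}\int_X f(x) e^{-\ii x \xi}\,dx$. In the periodic case, frequencies are integers and integrals over frequencies are sums. In both cases $\widehat{fg}=\widehat{f} * \widehat{g}$. The operator $|\nabla|$ and the {\em Hilbert transform} $H$ act componentwise by
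$$
\widehat{|\nabla| f}(\xi) = |\xi| \widehat{f}(\xi), \qquad \widehat{Hf}(\xi) = -\ii \sgn(\xi) \widehat{f}(\xi), \qquad \sgn(0)=0.
$$
For a bounded function $f$ with $\pt_x f \in L^2$, we read $|\nabla| f$ as $H \pt_x f$. (The periodic Hilbert transform in \cite{GL1} carries an extra factor $2\pi$. This has no effect on the Lax equation, which is linear in $H$.) The unknown is a spin field $\vec{S} : I \times X \to \Ss^2 \subset \R^3$ on a time interval $I$, subject to
\begin{equation} \tag{HWM} \label{eq:hwm}
\pt_t \vec{S} = \vec{S} \wedge |\nabla| \vec{S}.
\end{equation}
The associated energy is $E[\vec{S}] = \frac12 \int_X \vec{S} \cdot |\nabla| \vec{S}\,dx$.

As usual, we encode $\vec{S}$ in the Hermitian matrix $\Sb = \vec{S} \cdot \bm{\sigma}$, where $\bm{\sigma}=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. By the rule $(\vec{a} \cdot \bm{\sigma})(\vec{b} \cdot \bm{\sigma}) = (\vec{a} \cdot \vec{b}) \mathds{1} + \ii (\vec{a} \wedge \vec{b}) \cdot \bm{\sigma}$, the constraint $|\vec{S}|=1$ and equation \eqref{eq:hwm} become
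\begin{equation} \label{eq:matrix}
\Sb^2 = \mathds{1} \quad \mbox{and} \quad \pt_t \Sb = -\frac{\ii}{2} [\Sb, |\nabla| \Sb].
\end{equation}
Writing $\mu_\Ab$ for multiplication of $\C^2$-valued functions by a matrix function $\Ab$, the operators of \cite{GL1} are
\begin{equation} \label{def:lax}
L_\Sb = [H, \mu_\Sb] \quad \mbox{and} \quad B_\Sb = -\frac{\ii}{2} \left( |\nabla| \mu_\Sb + \mu_\Sb |\nabla| - \mu_{|\nabla| \Sb} \right).
\end{equation}

The theorem in \cite{GL1} is stated for sufficiently regular solutions, and one derivative will be enough here. We call a solution {\em regular} if, at each time, $\pt_x \vec{S} \in L^2$ and $\pt_t \vec{S}$ exists as an $L^2$-limit of difference quotients. This includes the $H^s$-solutions with $s>3/2$ of \cite{GL2,GL3}, and no limit at spatial infinity is required. Since $H^1 \subset L^\infty$, the operators $\mu_\Sb$ and $H$ are then bounded on both $H^1$ and $L^2$, while $B_\Sb$ is bounded from $H^1$ to $L^2$. All operator identities in this section, including those with time derivatives, hold in $L^2$ after application to an arbitrary $f \in H^1(X;\C^2)$.

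\begin{theorem}[Lax Pair of G\'erard and Lenzmann] \label{thm:lax}
Every regular solution of \eqref{eq:hwm} on $X=\R$ or $X=\T$ satisfies
$$
\frac{d}{dt} L_\Sb = [B_\Sb, L_\Sb].
$$
\end{theorem}

\begin{proof}
For any matrix function $\Ab \in H^1$, the definition \eqref{def:lax} reads in Fourier variables
\begin{equation} \label{eq:kernel}
\widehat{B_\Ab f}(\xi) = -\frac{\ii}{2} \int \big( |\xi| + |\eta| - |\xi-\eta| \big) \, \widehat{\Ab}(\xi-\eta) \widehat{f}(\eta) \, d\eta .
\end{equation}
The factor in parentheses is zero unless $\sgn \xi = \sgn \eta$. Hence $H B_\Ab = B_\Ab H$.

On $\T$ we may take $\Ab=\Sb$. On $\R$ we take $\Ab = \chi(\cdot/R) \Sb$, where $\chi \in C_c^\infty$ and $\chi(0)=1$. As $R \to \infty$, we have $\Ab \to \Sb$ pointwise and boundedly, and $\pt_x \Ab \to \pt_x \Sb$ in $L^2$, so that $B_\Ab f \to B_\Sb f$ in $L^2$ for all $f \in H^1$. In either case, $B_\Sb$ commutes with $H$.

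Next, $[ab+ba,b]=[a,b^2]$ for any operators $a$ and $b$. Therefore
\begin{equation} \label{eq:square}
[B_\Sb, \mu_\Sb] = -\frac{\ii}{2} \big[ |\nabla|, \mu_{\Sb^2} \big] - \frac{\ii}{2} \mu_{[\Sb, |\nabla| \Sb]},
\end{equation}
which equals $\mu_{\pt_t \Sb}$ by \eqref{eq:matrix}. Since $B_\Sb$ commutes with $H$, we conclude that
\[
\frac{d}{dt} L_\Sb = [H, \mu_{\pt_t \Sb}] = \big[ H, [B_\Sb, \mu_\Sb] \big] = \big[ B_\Sb, [H, \mu_\Sb] \big] = [B_\Sb, L_\Sb]. \qedhere
\]
\end{proof}

The Lax equations on Hardy spaces used in \cite{GL2,GL3} come at no extra cost. Let $\Pi$ denote the Cauchy--Szeg\H{o} projection onto the frequencies $\xi \geq 0$.

\begin{corollary} \label{cor:toeplitz}
Theorem \ref{thm:lax} remains true if $L_\Sb$ is replaced by the Toeplitz operator $\Pi \mu_\Sb \Pi$ or by the Hankel operator $(1-\Pi) \mu_\Sb \Pi$.
\end{corollary}

\begin{proof}
We have seen that $\frac{d}{dt}\mu_\Sb = [B_\Sb,\mu_\Sb]$, and $\Pi = 1 + \frac12 (\ii H + H \circ H)$ commutes with $B_\Sb$.
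\end{proof}

\begin{remarks*}
1) The proof keeps the two ingredients of the problem apart. Formula \eqref{eq:kernel} uses neither the equation nor the constraint, whereas \eqref{eq:square} uses no special property of $|\nabla|$.

2) It also shows what singles out $|\nabla|$. If $|\nabla|$ is replaced by a Fourier multiplier with a continuous even symbol $m$, then the factor in \eqref{eq:kernel} becomes $m(\xi)+m(\eta)-m(\xi-\eta)$. This vanishes for all $\xi \geq 0 \geq \eta$ exactly when $m$ is additive on the nonnegative frequencies, that is, when $m(\xi)=c|\xi|$.

3) For the consequences of Theorem \ref{thm:lax}, such as the conservation of $\mathrm{Tr}(|L_\Sb|^p)$ and the persistence of rational solutions, see \cite{GL1,Le}.
\end{remarks*}

The remaining sections contain comments and extensions. They play no part in the proof of Theorem \ref{thm:lax}.

\section{Link to Earlier Proofs and Toeplitz Operators} \label{sec:link}

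\subsection{Relation to Earlier Proofs}

The original argument in \cite{GL1}, surveyed in \cite{Le}, relies on Cotlar's identity
$$
H(fg) = (Hf) g + f (Hg) + H(Hf \, Hg).
$$
Combined with $H|\nabla| = -\pt_x$, it yields
\begin{equation} \label{eq:cotlar}
[\mu_{|\nabla| \Sb}, H] = \mu_{\pt_x \Sb} + H \mu_{\pt_x \Sb} H.
\end{equation}
One then computes the four commutators of $\mu_\Sb |\nabla|$ and $|\nabla| \mu_\Sb$ with $\mu_\Sb H$ and $H \mu_\Sb$. With the help of the constraint and its derivative, these are matched with the terms produced by \eqref{eq:cotlar}.

The closest predecessor of this note, and the simplest earlier proof that we know, is \cite[Lemma 3.1]{GL2}, which deals with the real line. There G\'erard and Lenzmann show that $\mu_\Sb$ and $H$ satisfy the Lax equation separately. This splitting, including the step \eqref{eq:square}, is due to them. The substantial half is the relation $[B_\Sb,H]=0$, and for this their argument still passes through Cotlar's identity. One derives \eqref{eq:cotlar}, expands $[|\nabla| \mu_\Sb + \mu_\Sb |\nabla|, H]$ by means of $|\nabla| = H\pt_x$, $H|\nabla|=-\pt_x$ and the Leibniz rule, and finds that the two results agree.

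On the torus, the Toeplitz equation of Corollary \ref{cor:toeplitz} is proved in \cite[Lemma 6.1]{GL3} from product identities for Toeplitz operators, with Hankel remainders that cancel at the end. A calculation of the same kind appears in \cite{Ge} for the spin Benjamin--Ono equation.

The simplification made here is to keep the three terms of $B_\Sb$ together. Their sum is visibly block diagonal in \eqref{eq:kernel}, so no product identity for $H$ is needed and there are no remainders to cancel. The combination itself is familiar. Up to a constant, $\int_X \Ab \,\big( |\nabla|(fg) - f |\nabla| g - g|\nabla| f \big)\,dx$ is the bilinear form of $B_\Ab$ for scalar functions, and three-term commutators of this type were studied by Da Lio and Rivi\`ere \cite{DR} in the regularity theory of half-harmonic maps. Their concern is estimates, while we only use the support of the symbol.

\subsection{A Superposition of Toeplitz Operators}

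Let
$$
\kappa(\xi,\eta) = \tfrac12 \big( |\xi|+|\eta|-|\xi-\eta| \big).
$$
This is the length of the overlap of the two segments that join $0$ to $\xi$ and to $\eta$, as in the classical formula for the covariance of two-sided Brownian motion. For real $\lambda \neq 0$, let $P_\lambda$ be the orthogonal projection onto the frequencies $\xi$ with $\xi/\lambda>1$, and let $p_\lambda$ be its symbol. Then
$$
\kappa(\xi,\eta) = \int_\R p_\lambda(\xi) p_\lambda(\eta) \, d\lambda, \qquad \int_\R \| P_\lambda f \|_{L^2}^2 \, d\lambda = \big\| |\nabla|^{1/2} f \big\|_{L^2}^2 =: \| f \|_{\dot{H}^{1/2}}^2 .
$$
Write $\la f,g \ra = \int_X g^* f \, dx$. For a matrix function $\Ab \in L^\infty$ and $f,g \in H^{1/2}(X;\C^2)$, we set
\begin{equation} \label{def:b}
b_\Ab(f,g) = -\ii \int_\R \la \Ab P_\lambda f, P_\lambda g \ra \, d\lambda .
\end{equation}
The Cauchy--Schwarz inequality and the relation $P_\lambda H = -\ii \sgn(\lambda) P_\lambda$ give
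\begin{equation} \label{eq:bprop}
|b_\Ab(f,g)| \leq \| \Ab \|_{L^\infty} \| f \|_{\dot{H}^{1/2}} \| g \|_{\dot{H}^{1/2}} \quad \mbox{and} \quad b_\Ab(Hf,g) = -b_\Ab(f,Hg).
\end{equation}
By dominated convergence in $(\lambda,x)$, we also have
\begin{equation} \label{eq:bconv}
b_{\Ab_n}(f,g) \to b_\Ab(f,g) \quad \mbox{whenever $\Ab_n \to \Ab$ boundedly and a.\,e.}
\end{equation}
If $\Ab,f,g \in H^1$, then \eqref{eq:kernel} and the theorems of Plancherel and Fubini show that
\begin{equation} \label{eq:Bb}
\la B_\Ab f, g \ra = b_\Ab(f,g).
\end{equation}
Here Fubini's theorem applies because $\kappa(\xi,\eta) \leq |\xi\eta|^{1/2}$ and $\widehat{\Ab}$ is integrable. By \eqref{eq:bconv} and the cutoff in the proof of Theorem \ref{thm:lax}, identity \eqref{eq:Bb} persists for bounded $\Ab$ with $\pt_x \Ab \in L^2$. In short,
$$
B_\Ab = -\ii \int_\R P_\lambda \mu_\Ab P_\lambda \, d\lambda
$$
is a superposition of Toeplitz operators on shifted Hardy spaces. No derivative of $\Ab$ occurs in this formula, and it defines a bounded operator $B_\Ab : H^{1/2} \to H^{-1/2}$ for every $\Ab \in L^\infty$.

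\section{Extension of Results to Target $\HH^2$ and to Weak Solutions}

\subsection{Target $\HH^2$}

Let $\HH^2 = \{ \vec{a} \in \R^3 : -a_1^2+a_2^2+a_3^2=-1, \ a_1>0 \}$ and $J = \mathrm{diag}(-1,1,1)$. For maps $\vec{S} : I \times X \to \HH^2$, the equation considered in \cite{GL1} is
\begin{equation} \tag{HWM$_{\HH^2}$} \label{eq:hwmh}
\pt_t \vec{S} = J \big( \vec{S} \wedge |\nabla| \vec{S} \big).
\end{equation}
Regular solutions are defined as before, with the added requirement that $\vec{S}(t,\cdot)$ be bounded for each $t$. We put $\St = \vec{S} \cdot \bm{\rho}$, where $\bm{\rho} = (\ii \sigma_3, \sigma_1, -\sigma_2)$. The second theorem of \cite{GL1} is obtained in the same way as the first.

\begin{theorem}[Lax Pair for Target $\HH^2$]
Every regular solution of \eqref{eq:hwmh} on $X=\R$ or $X=\T$ satisfies
$$
\frac{d}{dt} L_\St = \ii [B_\St, L_\St].
$$
\end{theorem}

\begin{proof}
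The Pauli relations give $(\vec{a} \cdot \bm{\rho})(\vec{b} \cdot \bm{\rho}) = (J\vec{a} \cdot \vec{b}) \mathds{1} + J(\vec{a} \wedge \vec{b}) \cdot \bm{\rho}$. Hence $\St^2 = -\mathds{1}$ and $\pt_t \St = \frac12 [\St, |\nabla| \St]$. Both \eqref{eq:square} and the commutation with $H$ were derived using only that the matrix function is bounded with derivative in $L^2$. Thus $\mu_{\pt_t \St} = \ii [B_\St, \mu_\St]$ and $[B_\St,H]=0$. Taking the commutator of the first relation with $H$ proves the claim.
\end{proof}

\subsection{Weak Solutions of Finite Energy}

We return to the target $\Ss^2$. In \cite[Section 2.1]{GL3} it is pointed out that, for solutions that are merely in $H^{1/2}$, the definition of $B_\Sb$ is unclear, and with it the meaning of the Lax equation in commutator form. Formula \eqref{def:b} provides such a meaning.

To recall the weak formulation of \eqref{eq:hwm}, write $\delta u(x,y) = u(x)-u(y)$ and
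$$
d\nu = \frac{dx \, dy}{2\pi |x-y|^2} \quad \mbox{on $\R \times \R$}, \qquad d\nu = \frac{dx \, dy}{2\pi |e^{\ii x}-e^{\ii y}|^2} \quad \mbox{on $\T \times \T$}.
$$
We use the standard identity $\int_X u |\nabla| v \, dx = \iint \delta u \, \delta v \, d\nu$, by which finite energy means $\delta \Sb \in L^2(\nu)$. For a bounded matrix function $\Ab$ with $\delta \Ab \in L^2(\nu)$ and a scalar function $\phi \in H^1$, define
$$
N_\Ab(\phi) = -\frac{\ii}{2} \iint [\delta(\phi \Ab), \delta \Ab] \, d\nu = -\frac{\ii}{2} \iint \delta \phi \, [\Ab(x), \delta \Ab] \, d\nu .
$$
If in addition $\pt_x \Ab \in L^2$, this equals $-\frac{\ii}{2} \int_X \phi \, [\Ab, |\nabla| \Ab] \, dx$. A {\em weak solution of finite energy} is a measurable map $\vec{S} : I \times X \to \Ss^2$ with $E[\vec{S}(\cdot)] \in L^\infty(I)$ such that
\begin{equation} \label{eq:weak}
\frac{d}{dt} \int_X \phi \, \Sb \, dx = N_\Sb(\phi) \quad \mbox{in $\mathcal{D}'(I)$}
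\end{equation}
for all $\phi \in C_c^\infty(X)$. By density, \eqref{eq:weak} then holds for all $\phi \in H^1 \cap L^1$.

\begin{theorem}[Lax Equation in the Energy Space] \label{thm:weak}
Let $\vec{S}$ be a weak solution of finite energy on $X=\R$ or $X=\T$. Then $L_\Sb$ maps $H^1$ into $H^{1/2}$ for almost every $t$, and for all $f,g \in H^1(X;\C^2)$ we have
$$
\frac{d}{dt} \la L_\Sb f, g \ra = b_\Sb(L_\Sb f, g) - b_\Sb(f, L_\Sb g) \quad \mbox{in $\mathcal{D}'(I)$}.
$$
\end{theorem}

\begin{proof}
Fix a time at which the energy is finite, and let $\Sb_\eps$ be a standard mollification of $\Sb$ in $x$. Then $\Sb_\eps$ is Hermitian with $\pt_x \Sb_\eps \in L^2$. Moreover, $\Sb_\eps \to \Sb$ boundedly and a.\,e., and $\delta \Sb_\eps \to \delta \Sb$ in $L^2(\nu)$. The product rule $\delta(\Ab f) = \Ab(x) \, \delta f + \delta \Ab \, f(y)$ and dominated convergence show that $\Sb f \in H^{1/2}$ and $\Sb_\eps f \to \Sb f$ in $H^{1/2}$ for every $f \in H^1$. In particular, $L_\Sb f \in H^{1/2}$.

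Now apply \eqref{eq:square}, which does not require the constraint, to $\Sb_\eps$. In view of \eqref{eq:Bb}, we get
\begin{align*}
b_{\Sb_\eps}(\Sb_\eps f, g) - b_{\Sb_\eps}(f, \Sb_\eps g) = & -\frac{\ii}{2} \Big( \la \Sb_\eps^2 f, |\nabla| g \ra - \la \Sb_\eps^2 |\nabla| f, g \ra \Big) \\
& + \sum_{j,k=1}^2 \big( N_{\Sb_\eps}(\overline{g}_j f_k) \big)_{jk}.
\end{align*}
Let $\eps \to 0$. On the left we can pass to the limit by \eqref{eq:bprop} and \eqref{eq:bconv}. The first term on the right tends to zero, because $\Sb_\eps^2 \to \mathds{1}$ boundedly and a.\,e. Finally, $N_{\Sb_\eps}(\phi) \to N_\Sb(\phi)$ for $\phi \in H^1$, since both $\delta\phi \, \Sb_\eps(x)$ and $\delta \Sb_\eps$ converge in $L^2(\nu)$. As $\overline{g}_j f_k \in H^1 \cap L^1$, equation \eqref{eq:weak} now gives
\begin{equation} \label{eq:weakS}
\frac{d}{dt} \la \Sb f, g \ra = b_\Sb(\Sb f, g) - b_\Sb(f, \Sb g).
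\end{equation}
We use this for both terms of $\la L_\Sb f, g \ra = -\la \Sb f, Hg \ra - \la \Sb Hf, g \ra$ and move $H$ by means of \eqref{eq:bprop}:
\begin{align*}
\frac{d}{dt} \la L_\Sb f, g \ra & = -b_\Sb(\Sb f, Hg) + b_\Sb(f, \Sb Hg) - b_\Sb(\Sb Hf, g) + b_\Sb(Hf, \Sb g) \\
& = b_\Sb(L_\Sb f, g) - b_\Sb(f, L_\Sb g). \qedhere
\end{align*}
\end{proof}

\begin{remark*}
For $f$ and $g$ in the range of $\Pi$, identity \eqref{eq:weakS} is the corresponding weak Lax equation for the Toeplitz operator $\Pi \mu_\Sb \Pi$. We do not claim that $B_\Sb$ generates a unitary evolution at this regularity. For the solutions constructed in \cite{GL3}, unitary equivalence of the Toeplitz operators at different times is proved there by other methods.
\end{remark*}

\section{Summary and Conclusion}

The Lax equation for half-wave maps into $\Ss^2$ or $\HH^2$, on the line and on the circle, rests on two elementary identities. The first is $|\xi-\eta| = |\xi|+|\eta|$ for frequencies of different sign, which makes $B_\Sb$ commute with the Hilbert transform. The second is $[ab+ba,b]=[a,b^2]$, which turns the equation of motion into $\frac{d}{dt}\mu_\Sb = [B_\Sb,\mu_\Sb]$ (with an extra factor $\ii$ for $\HH^2$). Reading the defect in the triangle inequality as the overlap of two segments, one further obtains $B_\Sb$ as a superposition of Toeplitz operators. In this form, the Lax equation for the target $\Ss^2$ holds for every weak solution of finite energy.

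\end{document}
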